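\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}

\newcommand{\Qb}{\mathbb{Q}}
\newcommand{\Rb}{\mathbb{R}}
\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\ssm}{\smallsetminus}
\newcommand{\para}[1]{\medskip\noindent\textbf{#1}}
\newcommand{\htop}{h_{\rm top}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\specrad}{specrad}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\Del}{Del}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\inte}{int}
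\DeclareMathOperator{\sgn}{sgn}

\title{Entropy minimizers on K3 surfaces\\ with three expanding eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Farb and Looijenga attached to each $T\in\SL(4,\Zb)$ a mapping class of the K3 manifold. They conjectured that if $T$ has three eigenvalues outside the unit circle, then no representative attains the homological lower bound for entropy. We disprove this. If $T$ is irreducible and its two middle eigenvalues differ in absolute value, then every large power of the class contains an Axiom A diffeomorphism whose entropy equals the bound.
\end{abstract}

\section{Introduction}

Let $M$ be the \emph{K3 manifold}, the smooth $4$-manifold that underlies every complex K3 surface. All diffeomorphisms and isotopies below are $C^\infty$, and $\htop$ denotes topological entropy. Given $T\in\SL(4,\Zb)$, we order its eigenvalues so that
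$|\lambda_1|\geq|\lambda_2|\geq|\lambda_3|\geq|\lambda_4|$.
Farb and Looijenga \cite[Theorem 1.1]{FL} constructed a diffeomorphism $f_T$ of $M$ with
\begin{equation}\label{eq:FL}
\textstyle\htop(f_T)=\sum_{|\lambda_i|>1}\log|\lambda_i|,
\end{equation}
and showed that it minimizes entropy in its homotopy class when exactly two eigenvalues lie outside the unit circle. Our main theorem produces minimizers when one or three eigenvalues do, as well as stable minimizers when two do.

\begin{theorem}\label{theorem:main}
Let $T\in\SL(4,\Zb)$ have irreducible characteristic polynomial and satisfy $|\lambda_2|>|\lambda_3|$. For every sufficiently large $n$ there is a diffeomorphism $g$ of $M$, isotopic to $f_{T^n}$, with the following properties:
\begin{enumerate}
\item $\htop(g)=n\log|\lambda_1\lambda_2|$.
\item $g$ minimizes entropy in its homotopy class.
\item The chain recurrent set of $g$ is hyperbolic; that is, $g$ satisfies Axiom A and has no cycles. In particular, Properties 1 and 2 hold for all diffeomorphisms sufficiently $C^1$-close to $g$.
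\end{enumerate}
\end{theorem}

\begin{remarks}\label{remarks}
\
\begin{enumerate}
\item If $|\lambda_2|\geq1\geq|\lambda_3|$, then \eqref{eq:FL} already equals $\log|\lambda_1\lambda_2|$. Otherwise one eigenvalue is alone on its side of the unit circle and the other three are on the opposite side. The characteristic polynomial is then irreducible, since each monic integral factor has constant term $\pm1$. So for \emph{every} $T$, all large powers of $f_T$ are isotopic to entropy minimizers, except possibly when $|\lambda_2|=|\lambda_3|\neq1$.

\item When $|\lambda_2|=|\lambda_3|\neq 1$, Properties 1 and 3 are incompatible for every $n\geq 1$. Indeed, Wang and Wilkinson \cite[\S1.4, \S5]{WW1} show that if an Axiom A diffeomorphism of $M$ attains a positive homological bound, then its largest eigenvalues on $H_2(M)$ have roots of unity as phases. Here this would give $\lambda_2^k=\lambda_3^k$ for some $k\geq1$. Applying a Galois automorphism that takes $\lambda_2$ to the lone eigenvalue gives a contradiction. We do not use this remark below.

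\item We do not decide whether one can take $n=1$ in Theorem \ref{theorem:main}. Nor do we decide whether a diffeomorphism that is not Axiom A can attain the bound when $|\lambda_2|=|\lambda_3|\neq1$.
\end{enumerate}
\end{remarks}

The construction of $g$ uses the Delaunay and Voronoi complexes of the lattice $\Zb^4$. After possibly inverting $T$, the excess entropy of $f_T$ comes from the stretching of curves in the torus $\Rb^4/\Zb^4$. We push these curves into the Delaunay $1$-skeleton. Modulo $\pm1$ this skeleton is a tree through all sixteen singular points of the Kummer quotient, and the recurrence over it can be reduced in $M$ to a finite set. The remaining entropy is governed by the crossings of Delaunay triangles with Voronoi polygons. For a suitable inner product all the crossings that matter have the same sign, and so they can be counted homologically.

\para{Homological entropy.}
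Yomdin \cite{Y} proved that the entropy of a diffeomorphism of a closed manifold is at least the logarithm of its spectral radius on real homology. For $f_T$ this spectral radius is $|\lambda_1\lambda_2|$ \cite[Proposition 2.5]{FL}. Hence
\begin{equation}\label{eq:Yomdin}
\htop(g)\geq\log|\lambda_1\lambda_2|\quad\text{for every diffeomorphism $g$ homotopic to $f_T$.}
\end{equation}
Applied to $T^n$, this shows that Property 1 implies Property 2.

\para{Is there entropy that homology cannot see?}
Conjecture 1.3 of \cite{FL} asserts that if $|\lambda_3|>1$, then \eqref{eq:Yomdin} is strict for every $g$ isotopic to $f_T$. It was proposed as a negative answer to a question of Shub \cite[\S4.2]{Sh1}. It fails for powers of the very matrices used in \cite{FL} to motivate it.

\begin{corollary}\label{corollary:false}
Let $T$ be the companion matrix of $x^4+ax+1$, where $a\geq3$ is an integer. For all large $n$, the matrix $T^n$ is a counterexample to Conjecture 1.3 of \cite{FL}.
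\end{corollary}

\begin{proof}
By Rouch\'e's theorem one root lies inside the unit circle and three lie outside, so the polynomial is irreducible. It is convex on $\Rb$ and negative at $-1$. Thus its roots are $-r<-1<-r'<0$ and a nonreal pair $\lambda,\bar\lambda$. The coefficients of $x^3$ and $x^2$ vanish, which gives $|\lambda|^2=r^2+rr'+r'^2>r^2$. Hence $|\lambda_1|=|\lambda_2|>|\lambda_3|>1$, and Theorem \ref{theorem:main} applies.
\end{proof}

The construction also gives information about every $T$. Write
\[
\gap(T):=\inf\{\htop(g): g\text{ isotopic to }f_T\}-\log|\lambda_1\lambda_2|\ \geq 0 .
\]

\begin{theorem}\label{theorem:gap}
There is a constant $C$ such that, for every $T\in\SL(4,\Zb)$, the map $f_T$ is isotopic to a diffeomorphism $g$ with hyperbolic chain recurrent set and
$\htop(g)\leq\log\|{\wedge^2T}\|+C$.
Moreover:
\begin{enumerate}
\item For each $T$ the sequence $\gap(T^n)$ is bounded.
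\item On the set of all $T$ with real eigenvalues, $\gap(T)$ is bounded.
\end{enumerate}
\end{theorem}

\para{Relation with other work.}
The closest work is that of Wang and Wilkinson \cite{WW1}. For $T\equiv{\rm I}$ mod $2$ they prove that $\gap(T^n)=o(n)$. This rules out the size $\log|\lambda_3|$ suggested for the gap in \cite{FL}. They leave open whether the homological bound can be attained when $f_T$ does not attain it, and whether the congruence can be dropped. They also find structurally stable representatives with the same entropy as $f_T$ for certain products of shears. In \cite{WW2} they prove an analogue of Theorem \ref{theorem:main} for simply connected manifolds of dimension at least $6$. That proof cancels intersections by the Whitney trick, which is not available on $M$.

Several of our tools are borrowed. Bounding entropy by the crossings of cells with dual cells is the fitting method of Smale and of Shub and Sullivan \cite{SS}; Fried \cite{Fr} used it to fit toral automorphisms without raising their entropy. Proposition \ref{proposition:fit} is a variant of this method, which we prove directly. The averaging in Lemma \ref{lemma:average} goes back to Arnold \cite{Ar}. It was applied to the present problem in \cite{WW1}, where the $1$-handles of $M$ are also eliminated, by a different choice of handles. The sign property of dual Delaunay and Voronoi cells is the one behind the tiling construction of Kramer and Schlottmann \cite{KS}.

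\section{Constructing the diffeomorphism $g$}\label{section:construction}

Put $V:=\Rb^4$, $L:=\Zb^4$ and $A:=V/L$. Let $\iota$ be the involution $x\mapsto-x$ of $A$, and let $A[2]$ be its set of sixteen fixed points. A map is \emph{odd} if it commutes with $\iota$, and an \emph{odd isotopy} is an isotopy through odd diffeomorphisms. In this section $S$ is any element of $\SL(4,\Zb)$. Later it will be a power of $T$.

\subsection{The Kummer mapping classes}

A complex structure on $V$ gives the Kummer resolution $\pi:M\to A/\iota$. It replaces each $\alpha\in A[2]$ by a sphere $E_\alpha$, and we put $E:=\bigcup E_\alpha$. Translations by elements of $A[2]$ lift to $M$. For an $\iota$-invariant set $H\subset A$ we write $\widehat H:=\pi^{-1}(H/\iota)$.

Let $G$ be an odd diffeomorphism of $A$ and $N$ an $\iota$-invariant neighborhood of $A[2]$. A diffeomorphism $F$ of $M$ \emph{resolves $G$ off $N$} if it is induced by $G$ outside $\widehat N$, and agrees near each $E_\alpha$ with the translation by $G(\alpha)-\alpha$.

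The map $f_S$ is obtained by changing $S$, on a thin shell around each point of $A[2]$, along a path in $\GL(4,\Rb)$ from $S$ to the identity. We need two facts from \cite[\S2.3, \S2.4]{FL}. First, its isotopy class $[f_S]$ is independent of the choices, and $S\mapsto[f_S]$ is a homomorphism. Second, for every $N$ some representative of $[f_S]$ resolves $S$ off $N$.

\begin{lemma}\label{lemma:resolve}
If $G$ is joined to $S$ by an odd isotopy, then for every $N$ some representative of $[f_S]$ resolves $G$ off $N$.
\end{lemma}

\begin{proof}
Write $G=\Psi_1S$, where $\Psi_t$ is an odd isotopy starting at the identity. It fixes $A[2]$ pointwise. So the trajectories $\Psi_t(Sx)$ with $x\notin N$ avoid some neighborhood $N'$ of $A[2]$. Multiply the generating vector field by an even function that is $1$ outside $N'$ and $0$ near $A[2]$. The new isotopy lifts to $M$. Compose the time-one map of the lift with a representative that resolves $S$ off $N$.
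\end{proof}

\subsection{The Delaunay and Voronoi complexes}

Fix an inner product on $V$. For $y\in V$, let $\Del(y)$ be the convex hull of the points of $L$ nearest to $y$. These polytopes are the cells of the \emph{Delaunay complex}. The \emph{dual} of a cell $\sigma$ is
\[
\sigma^*:=\{y\in V:\Del(y)\supseteq\sigma\}.
\]
It is a polytope orthogonal to $\sigma$ and of complementary dimension, and $\Del(y)=\sigma$ on its relative interior. The duals form the \emph{Voronoi complex}. Both complexes are invariant under $L$ and $-1$, and we use the same names for their images in $A$. Let $K_k\subset A$ be the Delaunay $k$-skeleton, and let $K_k^*\subset A$ be the union of the $\sigma^*$ with $\dim\sigma\geq k$. We write $\Pi_\sigma$ for the orthogonal projection onto the linear subspace parallel to $\sigma$.

Call the inner product \emph{general} if every nonzero class in $L/2L$ contains just one pair $\pm v$ of shortest vectors. We assume this from now on. The next lemma is essentially due to Voronoi; compare \cite{CS}.

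\begin{lemma}\label{lemma:rose}
The graph $K_1$ consists of fifteen loops at $0$. Each is reversed by $\iota$, and their midpoints are the fifteen nonzero points of $A[2]$. The set $K_2^*$ is disjoint from $A[2]$. Every Delaunay cell of dimension at most $3$ is a simplex.
\end{lemma}

\begin{proof}
The lattice points nearest to $v/2$, for $v\in L$, are the points $(v+z)/2$ with $z$ shortest in $v+2L$. There are at most two of them, so $K_2^*$ misses $A[2]$. Also, if $v\neq0$ is shortest in its class, then $[0,v]$ is a Delaunay edge.

Conversely, let $v\neq w$ be vertices of $\Del(y)$. For every $u\in L$,
\[
|v+u-y|^2+|w-u-y|^2=\tfrac12|v+w-2y|^2+\tfrac12|v-w+2u|^2 .
\]
The left side is least at $u=0$, so $v-w$ is shortest in its class. This proves the description of $K_1$. It also shows that any two vertices of a cell span an edge, and a polytope of dimension at most $3$ with this property is a simplex.
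\end{proof}

The following smooth version of the nearest point map collapses each dual cell $\sigma^*$ toward $\sigma$. For $\epsilon>0$ put
\[
m_\epsilon(y):=\frac{\sum_{v\in L}e^{-|y-v|^2/2\epsilon}\,v}{\sum_{v\in L}e^{-|y-v|^2/2\epsilon}} .
\]
For a Delaunay cell $\tau\subset V$, define $m_{\epsilon,\tau}:V\to\tau$ in the same way, summing only over the vertices of $\tau$.

\begin{lemma}\label{lemma:collapse}
\
\begin{enumerate}
\item $m_\epsilon$ induces a diffeomorphism of $A$, joined to the identity by an odd isotopy.
\item If $Y\subset V$ is compact and $\Del(y)\subseteq\tau$ for all $y\in Y$, then $m_\epsilon-m_{\epsilon,\tau}\to0$ in $C^1(Y)$ as $\epsilon\to0$.
\item Any compact subset of $A\ssm K_{k+1}^*$ is carried by $m_\epsilon$ into any given neighborhood of $K_k$, once $\epsilon$ is small.
\item For each compact convex set $Q\subset\inte\tau$ there is a constant $C_Q$ such that
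\[
|\Pi_\tau(y-y')|\leq C_Q\,\epsilon\,|m_{\epsilon,\tau}(y)-m_{\epsilon,\tau}(y')|
\]
whenever both values of $m_{\epsilon,\tau}$ lie in $Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $m_\epsilon$ is odd and commutes with translation by $L$. Its derivative is $1/\epsilon$ times the covariance matrix of a probability measure with support $L$, so it is positive definite. The same holds for $(1-t)\,{\rm id}+t\,m_\epsilon$ with $0\leq t\leq1$. These maps therefore induce coverings of $A$ of degree one, which proves 1.

In 2, there is $c>0$ with $|y-v|^2-\dist(y,L)^2\geq c(1+|v|^2)$ for all $y\in Y$ and $v\in L\ssm\tau$. The omitted terms and their derivatives are thus exponentially small in $1/\epsilon$, relative to the denominator. Item 3 follows from 2, because $\Del(y)\subseteq\Del(y_0)$ for $y$ near $y_0$.

For 4, pick $y_0\in\tau^*$. The vertices of $\tau$ are equidistant from $y_0$, so
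\[
m_{\epsilon,\tau}(y)=\Phi\big(\Pi_\tau(y-y_0)/\epsilon\big),\qquad
\Phi(\xi):=\textstyle\sum_v e^{\langle\xi,v\rangle}v\big/\sum_v e^{\langle\xi,v\rangle},
\]
with sums over the vertices of $\tau$. The moment map $\Phi$ is a diffeomorphism from the subspace parallel to $\tau$ onto $\inte\tau$ \cite[\S4.2]{Fu}. Its inverse is Lipschitz on $Q$.
\end{proof}

\subsection{The construction of $g$}\label{subsection:construct}

\begin{definition}
A diffeomorphism $G_0$ of $A$ is \emph{in general position} if, for $k=2,3,4$, the set $G_0(K_{k-1})$ misses $K_k^*$ and $G_0(K_k)$ is transverse to $K_k^*$. In that case
\[
P_k:=K_k\cap G_0^{-1}(K_k^*)
\]
is finite. For each $p\in P_k$ there are unique $k$-cells $\sigma_p,\tau_p$ of $A$ with $p\in\inte\sigma_p$ and $G_0(p)\in\inte\tau_p^*$. The \emph{crossing matrix} $B_k$ is indexed by the $k$-cells of $A$, with entries
\[
B_k(\sigma,\tau):=\#\{p\in P_k:\sigma_p=\sigma,\ \tau_p=\tau\}.
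\]
\end{definition}

The input to the construction is a diffeomorphism $G_0$ in general position that is joined to $S$ by an odd isotopy.

\para{Step 1 (Collapse on the torus):}
Choose closed $\iota$-invariant neighborhoods $H_k$ of $K_k$ such that
\[
H_1\subset H_2\subset H_3\subset H_4=A,\qquad G_0(H_k)\cap K_{k+1}^*=\emptyset\quad(k=1,2,3).
\]
We take $H_1$ to consist of equal round balls about the points of $A[2]$ and thin tubes about the thirty half-edges of $K_1$, with corners rounded. Put
\[
G:=m_\epsilon\circ G_0 .
\]
By Lemma \ref{lemma:collapse}, $G$ is joined to $S$ by an odd isotopy, and $G(H_k)\subset\inte H_k$ for small $\epsilon$.

\para{Step 2 (Passage to $M$):}
By Lemma \ref{lemma:resolve}, some $F\in[f_S]$ resolves $G$ off a neighborhood $N\subset\inte H_1$. Since $F$ is induced by $G$ outside $\widehat H_1$, we have $F(\widehat H_k)\subset\inte\widehat H_k$ for all $k$. Put $W:=\widehat H_1$. By Lemma \ref{lemma:rose}, $W$ is the union of disc bundles over the sixteen spheres $E_\alpha$ and of fifteen $1$-handles. Each $1$-handle joins the bundle over $E_0$ to a different one of the other bundles.

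\para{Step 3 (A flow on $W$):}
Each disc bundle is the union of a $0$-handle and a $2$-handle whose core lies in $E_\alpha$. The $1$-handles can be taken to be attached to the $0$-handles. Hence $W$ carries a gradient-like vector field $X$ that points inward along $\partial W$, is tangent to $E$, and has the following zeros:
\begin{itemize}
\item sixteen sinks $o_\alpha\in E_\alpha$;
\item fifteen saddles of index $1$, whose unstable curves join the sinks into a tree $\Gamma$ with $\Gamma\cap E=\{o_\alpha\}_\alpha$;
\item sixteen saddles $q_\alpha\in E_\alpha$ of index $2$, with unstable manifolds $E_\alpha\ssm\{o_\alpha\}$.
\end{itemize}
We choose $X$ near $E$ to be invariant under the translations by $A[2]$. We also arrange that $X=(u,-z)$ in charts $(u,z)\in\Rb^2\times\Rb^2$ centered at the $q_\alpha$ that are translates of one another. Then $F$ permutes the $o_\alpha$ and the $q_\alpha$, and near each $q_\alpha$ it is the identity in these charts.

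The stable manifolds of the $q_\alpha$ form a compact union $\Sigma$ of $2$-discs with $\Sigma\cap E=\{q_\alpha\}_\alpha$. Since $1+2<4$, composing $F$ with a small isotopy supported in $\inte W\ssm E$ makes $F(\Gamma)$ disjoint from $\Sigma$. As $\Gamma$ is an attracting tree, it has a neighborhood $D$ diffeomorphic to a closed ball, with $X$ pointing inward along $\partial D$, and so thin that
\[
D\cap\Sigma=\emptyset=F(D)\cap\Sigma .
\]
Change $X$ in the interior of $D$ so that all of $D$ flows to one hyperbolic sink $o$. The flow $\phi_t$ of the new field satisfies
\begin{equation}\label{eq:flow}
\textstyle W\ssm\Sigma\ \text{ is the basin of $o$},\qquad \bigcap_{t\geq 0}\phi_t(W)\subset D\cup E .
\end{equation}

\para{Step 4 (The diffeomorphism):}
Cut $X$ off in a collar of $\partial W$ that is missed by the forward flow of $F(W)$, and extend it by zero to $M$. We keep the name $\phi_t$ for the flow. For large $t$ put
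\[
g:=\phi_t\circ F .
\]
The cutoff does not affect $g|_W$. The map $g$ is isotopic to $f_S$ and sends each $\widehat H_k$ into its interior. It is induced by $G$ at every point $x$ with $g(x)\notin W$.

\subsection{First properties of $g$}

\begin{proposition}\label{proposition:fit}
If $\epsilon$ is small, and $t$ is then taken large, the chain recurrent set of $g$ is hyperbolic and
\[
\htop(g)\leq\log\max\{1,\specrad(B_2),\specrad(B_3)\}.
\]
\end{proposition}

The matrix that would count crossings of edges does not appear in this bound. That is the purpose of Step 3.

\begin{proof}
For $k=2,3,4$, let $\Omega_k$ be the set of points whose full $G$-orbit lies in $H_k\ssm\inte H_{k-1}$. Since the $\widehat H_k$ are trapping regions, each chain recurrent point of $g$ has its whole orbit either in $W$ or in one of the sets $\widehat\Omega_k$. We treat the two cases in turn.

\para{The dynamics in $W$.}
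The compact set $F(D)$ lies in the basin of $o$. So for large $t$, the map $g$ sends $D$ into a small ball about $o$, with derivative of norm less than $1/2$. Thus $D$ is a trapping region whose only chain recurrent point is a hyperbolic sink.

Now let $x$ have its full $g$-orbit in $W\ssm D$, and apply \eqref{eq:flow} for large $t$. Since $x\in\phi_t(W)\ssm D$, the point $x$ is close to $E$. Since $\phi_t(F(x))\notin D$, the point $F(x)$ is close to $\Sigma$. But $E\cap F^{-1}(\Sigma)=\{q_\alpha\}_\alpha$. Hence every point of the orbit is close to some $q_\alpha$.

A flow line that starts close to $q_\beta$ and leaves its chart follows $E_\beta$ into $D$, and never comes close to any $q_\alpha$ again. So the flow line from $F(x)$ to $g(x)$ stays in one chart. Along the orbit, $g$ is therefore given by $(u,z)\mapsto(e^tu,e^{-t}z)$. A bounded full orbit of this map has $u=z=0$. Thus the chain recurrent set in $W$ consists of the sink and the sixteen hyperbolic periodic points $q_\alpha$.

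\para{The dynamics on $\Omega_k$.}
Let $U_p$ be the open ball of radius $r$ about $p\in P_k$. Take $r$ so small that these balls are disjoint and the following hold in $V$. The closed ball of radius $2r$ about $p$ meets no cell of dimension $\leq k$ other than $\sigma_p$; and $\Del(y)\subseteq\tau_p$ for all $y\in G_0(\overline{U}_p)$.

By Lemma \ref{lemma:collapse}(3), as $\epsilon\to0$ the set $\Omega_k\subset G(H_k)$ approaches $K_k$. By the same lemma $G_0(\Omega_k)$ approaches $K_k^*$, since $G(\Omega_k)$ misses $\inte H_{k-1}$. So $\Omega_k\subset\bigcup_pU_p$ for small $\epsilon$.

For $p\in P_k$ and $\xi\in V$ put
\[
u_p(\xi):=|\Pi_{\tau_p}DG_0(p)\xi|,\qquad s_p(\xi):=|\xi-\Pi_{\sigma_p}\xi|,\qquad \|\xi\|_p:=\max\{u_p(\xi),s_p(\xi)\}.
\]
Transversality says that $\|\cdot\|_p$ is a norm. Suppose that $x,y\in U_p$ and $G(x),G(y)\in U_{p'}$. Put $\xi:=x-y$ and $\xi':=G(x)-G(y)$. We claim that if $r$ is small, and $\epsilon$ is then taken small, then $\sigma_{p'}=\tau_p$ and
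\begin{equation}\label{eq:cones}
s_{p'}(\xi')\leq\tfrac14\|\xi\|_p,\qquad u_p(\xi)\leq\tfrac14\max\{\|\xi\|_p,\|\xi'\|_{p'}\}.
\end{equation}

Write $\tau:=\tau_p$. By Lemma \ref{lemma:collapse}(2), on $U_p$ the map $G$ differs from $m_{\epsilon,\tau}G_0$ by a map whose $C^1$-norm tends to $0$ with $\epsilon$. The map $m_{\epsilon,\tau}G_0$ takes values in $\tau$. This gives $\sigma_{p'}=\tau$ and the first inequality. Its values at $x$ and $y$ lie within $2r$ of $p'$, hence in a fixed compact convex subset of $\inte\tau$. Lemma \ref{lemma:collapse}(4) then gives
\[
|\Pi_\tau(G_0(x)-G_0(y))|=O(\epsilon)\,(|\xi|+|\xi'|).
\]
Since $G_0(x)-G_0(y)=DG_0(p)\xi+O(r)|\xi|$, the second inequality follows.

Assign to each orbit in $\Omega_k$ the sequence of balls $U_p$ that it visits. This sequence is a path in the directed graph with one edge from $\sigma_p$ to $\tau_p$ for each $p\in P_k$. The adjacency matrix of the graph is $B_k$. If two orbits have the same sequence, then \eqref{eq:cones} shows that the supremum of the norms of their differences is at most a quarter of itself. So the orbits coincide. Thus $G|_{\Omega_k}$ embeds in the shift of finite type defined by $B_k$, and
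\[
\htop(G|_{\Omega_k})\leq\log\max\{1,\specrad(B_k)\}.
\]

Letting $y\to x$ gives \eqref{eq:cones} for tangent vectors, with $\xi'=DG\,\xi$. It follows that $DG$ strictly preserves the cones $\{s\leq u\}$ and expands their vectors by a factor of at least $4$. Likewise $DG^{-1}$ strictly preserves and expands the cones $\{u\leq s\}$. By the cone criterion, $\Omega_k$ is hyperbolic.

\para{Conclusion.}
Near $\widehat\Omega_k$ the map $g$ is the quotient of $G$ by the free involution $\iota$. So $\widehat\Omega_k$ is hyperbolic, with entropy at most that of $\Omega_k$. Each Voronoi vertex lies in the $G_0$-image of exactly one $4$-cell, so $B_4$ has column sums $1$ and spectral radius $1$. Finally, the entropy of $g$ equals that of its restriction to the nonwandering set \cite{B}, and this set lies in the chain recurrent set.
\end{proof}

\section{Computing the entropy of $g$}

It remains to choose the inner product and the map $G_0$ so that the crossing matrices are small.

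\subsection{General bounds on crossings}

\begin{lemma}\label{lemma:average}
Let $Y\subset A\ssm A[2]$ be compact, and let $\mathcal U$ be a $C^1$-neighborhood of the identity of $A$. There are a constant $C$ and a smooth family of odd diffeomorphisms $\theta_\omega\in\mathcal U$, indexed by a Euclidean ball about $0$ and with $\theta_0={\rm id}$, having the following property. For all submanifolds $R\subset A$ and $R'\subset Y$, the manifold $\theta_\omega(R')$ is transverse to $R$ for almost every $\omega$. If $\dim R+\dim R'=4$, then the mean over $\omega$ of $\#(R\cap\theta_\omega(R'))$ is at most $C\vol(R)\vol(R')$.
\end{lemma}

\begin{proof}
Since $\iota$ has no fixed point on $Y$, there are odd vector fields $X_1,\dots,X_d$ that span $V$ at every point of $Y$. Put $\theta_\omega(y):=y+\sum\omega_iX_i(y)$, with $\omega$ in a small ball. For $y\in Y$ the map $\omega\mapsto\theta_\omega(y)$ is a submersion, so the first claim follows from Sard's theorem.

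Cover $Y$ by finitely many compact sets, on each of which some four of the $X_i$ are independent. Consider one such set, and fix the other $d-4$ parameters. The equation $x=\theta_\omega(y)$ then determines the remaining four parameters as a smooth function of $(x,y)$, with derivative bounded independently of $R$ and $R'$. Apply the area formula to the restriction of this function to $R\times R'$, and integrate over the other parameters.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:gap}]
Fix one general inner product. Apply Lemma \ref{lemma:average} with $Y=K_2^*$, which is allowed by Lemma \ref{lemma:rose}. For almost every $\omega$ the map $G_0:=\theta_\omega^{-1}S$ is in general position. The mean of the sum of the entries of $B_k$ is at most $C'\|{\wedge^kS}\|$, with $C'$ independent of $S$. So for some $\omega$ we have $\specrad(B_k)\leq3C'\|{\wedge^kS}\|$ for both $k=2$ and $k=3$.

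Let $s_1\geq\dots\geq s_4$ be the singular values of $T$. Take $S=T$ if $s_3\leq1$, and $S=T^{-1}$ otherwise. In both cases
$\|{\wedge^3S}\|\leq s_1s_2=\|{\wedge^2S}\|=\|{\wedge^2T}\|$.
Proposition \ref{proposition:fit} now gives the main assertion, after inverting $g$ if necessary.

If the characteristic polynomial of $T$ is reducible, then $\gap(T^n)=0$ for all $n$ by Remark \ref{remarks}(1). So assume that it is irreducible. Then $T$ is diagonalizable and $\|{\wedge^2T^n}\|=O(|\lambda_1\lambda_2|^n)$, which proves Item 1.

For Item 2, write $T=P\Delta P^{-1}$ with $\Delta$ diagonal and $P\in\SL(4,\Rb)$. By Dirichlet's unit theorem, the orbit of the lattice $P^{-1}L$ under the positive diagonal subgroup of $\SL(4,\Rb)$ is compact. McMullen \cite{Mc} proved that every such compact orbit contains a well-rounded lattice, that is, one whose shortest vectors span. Well-rounded unimodular lattices form a compact set. So there are a diagonal matrix $a$ and $\gamma\in\SL(4,\Zb)$ such that $b:=aP^{-1}\gamma^{-1}$ lies in a fixed compact subset of $\SL(4,\Rb)$. Then $\gamma T\gamma^{-1}=b^{-1}\Delta b$, and the norm of its second exterior power is at most a universal constant times $|\lambda_1\lambda_2|$. Since $\gap$ is a conjugacy invariant, Item 2 follows.
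\end{proof}

\subsection{Degenerate triangles}

From now on $T$ is as in Theorem \ref{theorem:main}. Replacing $T$ by $T^{-1}$ preserves the hypotheses and the number $|\lambda_1\lambda_2|$, so we may assume that
\[
|\lambda_3|<1 .
\]
Since $|\lambda_2|>|\lambda_3|$, there is a splitting $V=V_{12}\oplus V_{34}$ into real $T$-invariant planes, with eigenvalues $\lambda_1,\lambda_2$ and $\lambda_3,\lambda_4$. We call $V_{12}$ \emph{horizontal} and $V_{34}$ \emph{vertical}, and write $v=v_{12}+v_{34}$. By irreducibility, neither plane contains a nonzero rational vector.

Let $\eta$ be the constant $2$-form obtained by pulling back an area form on $V_{12}$ along the projection $v\mapsto v_{12}$. Then
\[
T^*\eta=\mu\eta,\qquad\text{where }\mu:=\lambda_1\lambda_2\in\Rb .
\]
Call a rational plane, or a triangle parallel to it, \emph{degenerate} if $\eta$ vanishes on it. Degenerate triangles have no preferred orientation, so we must prevent their duals from being crossed.

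\begin{lemma}\label{lemma:Galois}
There is a general inner product with $V_{12}\perp V_{34}$. If a degenerate plane exists, then this inner product can be chosen rational, and every degenerate plane $U$ is spanned by $v_{12}$ and $v_{34}$, for any nonzero rational $v\in U$.
\end{lemma}

\begin{proof}
Let $\mathcal Q$ be the space of symmetric bilinear forms for which $V_{12}\perp V_{34}$. If $v,w\in L$ have the same length for every form in $\mathcal Q$, then $v_{12}=\pm w_{12}$, and so $v=\pm w$. Near any positive definite form, only finitely many vectors can be shortest in their class mod $2L$. Hence the general inner products are open and dense among the positive definite forms in $\mathcal Q$.

Suppose that $U$ is degenerate. Write its rational bivector as $b=\sum_{i<j} b_{ij}\,e_i\wedge e_j$, where the $e_i$ are eigenvectors of $T$. The Galois group permutes the eigenlines transitively. The set of pairs $\{i,j\}$ with $b_{ij}=0$ is Galois invariant and contains $\{1,2\}$. The orbit of $\{1,2\}$ is a regular graph on four vertices, so it is complete, a $4$-cycle, or a perfect matching. In the first case $b=0$. In the second, $b$ is supported on two complementary pairs, and $b\wedge b=0$ forces one of the two coefficients to vanish. Then $U$ is $T$-invariant, contrary to irreducibility.

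So the Galois group preserves the partition $\{1,2\}\cup\{3,4\}$, and $b_{12}=b_{34}=0$. The first fact shows that $\mathcal Q$ is defined over $\Qb$, so rational forms are dense in it. The second shows that $U$ meets both $V_{34}$ and $V_{12}$ nontrivially. Thus $U$ contains $v_{12}$ and $v_{34}$, and both are nonzero.
\end{proof}

Fix an inner product as in Lemma \ref{lemma:Galois}. The duals of the degenerate triangles can be squeezed to have small area, using maps with bounded derivative.

\begin{lemma}\label{lemma:squeeze}
There are a constant $C$, a compact set $Y\subset A\ssm A[2]$, and for each small $\delta>0$ a diffeomorphism $\psi_\delta$ of $A$, joined to the identity by an odd isotopy, such that:
\begin{enumerate}
\item $\psi_\delta$ preserves each horizontal plane, together with its orientation;
\item $\|D\psi_\delta\|\leq C$ and $\psi_\delta(K_2^*)\subset Y$;
\item $\psi_\delta(\tau^*)$ has area at most $C\delta$ for every degenerate Delaunay triangle $\tau$.
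\end{enumerate}
\end{lemma}

\begin{proof}
If there is no degenerate triangle, take the identity. Otherwise work in $V$, and call the duals of the degenerate triangles \emph{degenerate polygons}. They have three properties.

First, by Lemma \ref{lemma:Galois} and orthogonality, the plane of a degenerate polygon is spanned by a horizontal and a vertical vector. Second, the Voronoi vertices are rational, so no two of them differ by a horizontal vector. Third, two degenerate polygons meet in at most a vertex. Indeed, a common edge would be dual to a tetrahedron with two degenerate faces. These faces share an edge, so by Lemma \ref{lemma:Galois} they would be coplanar.

Let $Q$ be a degenerate polygon. Choose Euclidean coordinates $y=(y_1,y_2,z)\in\Rb\times\Rb\times\Rb^2$ such that the $y_1$-direction is horizontal and
\[
Q=\{y: z=0,\ y_2\in I,\ l(y_2)\leq y_1\leq r(y_2)\}
\]
for an interval $I$ and piecewise linear functions $l,r$. The vertices of $Q$ have distinct $y_2$-coordinates. Joining them in order gives the graph of a piecewise linear function $c$ with $l\leq c\leq r$. Extend $l,r,c$ by constants beyond the ends of $I$, and put
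\[
w(y):=y_1-c(y_2),\qquad e(y):=\dist\big(y_1,[l(y_2),r(y_2)]\big)+\dist(y_2,I)+|z| .
\]
For a large constant $\Lambda$, to be fixed independently of $\delta$, define
\[
a(y):=\sgn(w(y))\cdot\max\{0,\ |w(y)|-\Lambda e(y)-\delta\}.
\]
This function is Lipschitz, uniformly in $\delta$. We have $\partial a/\partial y_1\leq1$ almost everywhere, because $e$ does not decrease as $y_1$ moves away from $c(y_2)$. On $Q$ we have $e=0$, and so $|w-a|\leq\delta$.

Let $d(y)$ be the distance from $y$ to the set of vertices of $Q$. Since $w$ is Lipschitz and vanishes at these vertices, $|w|\leq C_0d$ for a constant $C_0$. Also $e\geq\dist(\cdot,Q)$. Hence the support of $a$ lies in
\[
N_Q:=\{y: d(y)>0,\ \dist(y,Q)\leq C_0d(y)/\Lambda\}.
\]
For large $\Lambda$ this set lies in a small neighborhood of $Q$, and so stays away from $\frac12L$. For large $\Lambda$ it is also disjoint from $Q'\cup N_{Q'}$ for every other degenerate polygon $Q'$. This is clear if $Q\cap Q'=\emptyset$. If $Q\cap Q'$ is a vertex $y_0$, it follows from the inequality $\dist(y,Q)+\dist(y,Q')\geq c_0|y-y_0|$, which holds for some $c_0>0$ because $Q$ and $Q'$ are polytopes. Up to translation by $L$ there are only finitely many nearby pairs to consider, so one $\Lambda$ works for all of them.

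Mollify $a$ at a scale so small that its values change by at most $\delta$ and the supports retain these disjointness properties. Then multiply by $1-\delta$. The resulting smooth function $\tilde a$ satisfies $\partial\tilde a/\partial y_1\leq1-\delta$. So the maps
\[
y\longmapsto(y_1-s\,\tilde a(y),\,y_2,\,z),\qquad0\leq s\leq1,
\]
form a compactly supported isotopy, with derivatives bounded independently of $\delta$. The map at $s=1$ sends $Q$ into the strip $\{z=0,\ y_2\in I,\ |w|\leq C_1\delta\}$ for a constant $C_1$. This strip has area $O(\delta)$.

The group $L\rtimes\{\pm1\}$ permutes the degenerate polygons freely, since they contain no point of $\frac12L$. Carry out the construction for one polygon in each orbit, and transport it to the others by the group. The supports are disjoint, so the resulting maps combine to give $\psi_\delta$. For $Y$ take the union of $K_2^*$ and a small closed neighborhood of the degenerate polygons.
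\end{proof}

\subsection{Computing $\htop(g)$}

We now prove Theorem \ref{theorem:main}. We take $S:=T^n$ and
\[
G_0:=\psi_\delta^{-1}\circ\theta_\omega^{-1}\circ T^n ,
\]
with $\theta_\omega,n,\delta,\omega$ chosen below. The crossings of $G_0(\sigma)$ with $\tau^*$ correspond to those of $T^n(\sigma)$ with $\theta_\omega\psi_\delta(\tau^*)$. Orient $V_{12}$ and all nondegenerate triangles by $\eta$, and orient the degenerate triangles arbitrarily. Coorient each $\tau^*$ by $\tau$, and write $\eta(\tau):=\int_\tau\eta$.

\para{Step 1 (The signs of the crossings):}
Let $\tau$ be nondegenerate. Since $V_{12}\perp V_{34}$, the orthogonal projection from the plane of $\tau$ to $V_{12}$ is an orientation-preserving isomorphism. So is its adjoint $\Pi_\tau|_{V_{12}}$. This says that $V_{12}$ crosses $\tau^*$ transversally and positively.

The map $D\psi_\delta$ preserves vertical components, preserves the oriented plane $V_{12}$, and has norm at most $C$. Hence the tangent planes of $\psi_\delta(\tau^*)$ are graphs over $V_{34}$ with slope bounded independently of $\delta$, and $V_{12}$ crosses them positively. By compactness there are a neighborhood $\mathcal V$ of $V_{12}$ in the space of oriented planes, and a $C^1$-neighborhood $\mathcal U$ of the identity, with the following property:
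\begin{quote}
every plane in $\mathcal V$ crosses every tangent plane of $\theta\psi_\delta(\tau^*)$ positively, for all $\theta\in\mathcal U$, all $\delta$ and all nondegenerate $\tau$.
\end{quote}
Let $\theta_\omega$ be the family given by Lemma \ref{lemma:average} for this $\mathcal U$ and the set $Y$ of Lemma \ref{lemma:squeeze}. It does not depend on $n$ or $\delta$.

The eigenvalue $\mu$ of $\wedge^2T$ is simple and strictly dominant. For a bivector $b$ we therefore have $\mu^{-n}(\wedge^2T^n)b\to\eta(b)\,b_0$, where $b_0\in\wedge^2V_{12}$ satisfies $\eta(b_0)=1$. So for large $n$ and every nondegenerate $\sigma$, the plane of $T^n(\sigma)$ lies in $\mathcal V$ once its orientation is multiplied by $\sgn(\mu^n)$. Thus, for large $n$ and all $\delta$ and $\omega$,
\begin{equation}\label{eq:signs}
\text{every crossing of $G_0(\sigma)$ with $\tau^*$ has sign $\sgn(\mu^n)$ if $\sigma,\tau$ are nondegenerate.}
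\end{equation}

\para{Step 2 (The choice of $G_0$):}
The length of $\psi_\delta(K_3^*)$ is bounded independently of $\delta$. By Lemma \ref{lemma:average}, the mean over $\omega$ of the sum of the entries of $B_3$ is
\[
O(\|{\wedge^3T^n}\|)=O(|\mu\lambda_3|^n),
\]
uniformly in $\delta$. Since $|\lambda_3|<1$, this mean is less than $|\mu|^n/3$ for all large $n$. Fix any $n$ for which this bound and \eqref{eq:signs} hold.

By Lemmas \ref{lemma:average} and \ref{lemma:squeeze}, the mean number of crossings of $G_0(K_2)$ with duals of degenerate triangles is $O(\delta\|{\wedge^2T^n}\|)$. Fix $\delta$ so small that this mean is less than $1/3$. By Markov's inequality we can now choose $\omega$ such that $G_0$ is in general position and
\begin{equation}\label{eq:choice}
\specrad(B_3)<|\mu|^n,\qquad B_2(\sigma,\tau)=0\ \text{ whenever $\tau$ is degenerate.}
\end{equation}

\para{Step 3 ($\specrad(B_2)$):}
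Write $G_0(\sigma)\cdot\tau^*$ for the number of crossings counted with sign. The map $m_\epsilon G_0$ is homotopic to $T^n$. By Lemma \ref{lemma:collapse} it takes $K_1$ close to $K_1$ and $K_2$ close to $K_2$. It also carries a small disc about each $p\in P_2$ across $\tau_p$, with degree equal to the sign of the crossing. Therefore
\[
\sigma\longmapsto\textstyle\sum_\tau(G_0(\sigma)\cdot\tau^*)\,\tau
\]
is the degree $2$ part of a cellular chain map representing $T^n$.

Since $\iota$ reverses every edge, $\sigma+\iota_*\sigma$ is a cycle for every triangle $\sigma$. Integrate $\eta$ over the image of this cycle. The result is $\mu^n(\eta(\sigma)+\eta(\iota_*\sigma))=2\mu^n\eta(\sigma)$, because $\iota^*\eta=\eta$. As $G_0$ is odd, the images of $\sigma$ and $\iota_*\sigma$ contribute equally. Hence
\[
\textstyle\sum_\tau(G_0(\sigma)\cdot\tau^*)\,\eta(\tau)=\mu^n\eta(\sigma).
\]
For nondegenerate $\sigma$, we can use \eqref{eq:signs} to rewrite this as
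\[
\sum_{\tau\text{ nondegenerate}}B_2(\sigma,\tau)\,\eta(\tau)=|\mu|^n\,\eta(\sigma).
\]
So the block of $B_2$ indexed by the nondegenerate triangles has a strictly positive eigenvector with eigenvalue $|\mu|^n$. This block is nonnegative, so its spectral radius is $|\mu|^n$. The other columns of $B_2$ vanish by \eqref{eq:choice}. Thus
\[
\specrad(B_2)=|\mu|^n .
\]

\para{Step 4 ($\htop(g)$):}
Apply the construction of \S\ref{subsection:construct} to $G_0$. By Proposition \ref{proposition:fit}, Step 3 and \eqref{eq:choice}, the resulting diffeomorphism $g$ is isotopic to $f_{T^n}$, has hyperbolic chain recurrent set, and satisfies $\htop(g)\leq n\log|\mu|$. The reverse inequality is \eqref{eq:Yomdin}. Therefore
\[
\htop(g)=n\log|\lambda_1\lambda_2| ,
\]
which proves Properties 1 and 2.

Finally, by Smale's $\Omega$-stability theorem (see \cite{Sh2}), every diffeomorphism $C^1$-close to $g$ is conjugate to $g$ on its nonwandering set. It therefore has the same entropy as $g$. This proves Property 3 and completes the proof of Theorem \ref{theorem:main}.\qed

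\end{document}
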